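\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathit{U}}
\newcommand{\V}{\mathit{V}}
\newcommand{\defeq}{\triangleq}
\newcommand{\id}{\mathit{id}}
\newcommand{\flip}{\mathit{flip}}
\newcommand{\isContr}{\mathit{isContr}}
\newcommand{\Mov}{\mathit{Mov}}\newcommand{\LEM}{\mathit{LEM}}
\newcommand{\El}{\mathit{El}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ctx}{\mathbf{Ctx}}
\newcommand{\PSh}{\mathrm{PSh}}
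\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\op}{\mathrm{op}}

\title{Automorphisms of a Univalent Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the self-equivalences of a universe in univalent type theory. Excluded middle supplies non-trivial ones. Booij, Escard\'o, Lumsdaine and Shulman left open whether parametricity excludes them, and for which types $X$ an automorphism moving $X$ has a classical consequence. After recalling their results, we reduce the statement that an automorphism is the identity to three simpler conditions. Using these we show that every universe can consistently have a contractible type of automorphisms, and that every automorphism definable in the core theory is provably the identity. We also build a model in which one automorphism moves every non-empty type, while every non-intuitionistic law of propositional logic is false.
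\end{abstract}

\section{Introduction}
\label{sec:int}

A structure is rigid when the identity is its only symmetry, and one can ask whether the universe of a foundational system has this property. For set theory the answer depends on what a symmetry has to respect. A permutation of the sets that preserves membership is the identity, by $\in$-induction. If membership is ignored, then any two sets can be exchanged.

In univalent type theory \cite{HoTT} a universe $\U$ is itself a type, and an automorphism of it is just an equivalence $f : \U \simeq \U$. Such an $f$ is not required to respect elements, functions or type formers. This resembles the second situation above, and with excluded middle one can indeed exchange the empty type and the unit type. Without excluded middle there is no evident way to inspect a type by cases, and no automorphism other than the identity has been found.

The closest earlier work is that of Booij, Escard\'o, Lumsdaine and Shulman \cite{BELS}, which follows a discussion of the question by Escard\'o, Kraus and others. They prove that an automorphism sending $1$ to $0$ implies excluded middle, and that an automorphism moving $0$ implies its double negation. They leave two problems. The first is whether parametricity forces every automorphism to be the identity. The second is to determine the types $X$ for which an automorphism with $f X \neq X$ implies an unprovable consequence of excluded middle. They note that this is unknown even for $X = 1$. We are not aware of a later solution to either problem.

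The usual parametricity argument \cite{BJP} does not settle the matter. It shows that a definable $f$ acts on predicates, by equivalences $(X \to \U) \simeq (f X \to \U)$. But these are equivalences of bare types. Nothing says that they preserve inclusions of predicates, or singletons, so they do not directly relate the elements of $X$ to those of $fX$.

One step of our approach resembles the decomposition of univalence by Orton and Pitts \cite{OP}. They reduce a statement about all equivalences to three special cases: inserting a unit type, flipping the order of two variables, and collapsing a contractible type. In our reduction for automorphisms, those three operations recover any type from the contractible types over it. Contractibility can in turn be recognised from the way a flip acts on relations, and this action is something that parametricity does preserve.

This leads to three results. There is a model in which $\U \simeq \U$ is contractible for every universe (Theorem~\ref{thm:rigid}). There is a model in which a single automorphism moves every non-empty type, although every non-intuitionistic propositional law is false (Theorem~\ref{thm:move}). Finally, every closed automorphism in the theory of $\Pi$, $\Sigma$, $1$, identity types and univalent universes is provably the identity (Theorem~\ref{thm:closed}).

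Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:aut} reviews what was known. Section~\ref{sec:crit} contains the reduction, which is carried out inside type theory. The three results are proved in Section~\ref{sec:models}, and Section~\ref{sec:open} draws the consequences for the two problems.

\section{Preliminaries}
\label{sec:prelim}

Let $\T$ be intensional Martin-L\"of type theory with $\Pi$- and $\Sigma$-types (with their $\eta$-rules), a unit type, identity types, and cumulative univalent universes $\U_0 : \U_1 : \cdots$. Function extensionality follows from univalence \cite[Section 4.9]{HoTT}. Let $\T^+$ be the extension of $\T$ by the empty type, sums, natural numbers and propositional truncation. Throughout, $\U$ is a fixed universe $\U_i$.

For $F : X \to \U$ we write $\Sigma F$ for the total space $\sum_{x:X} F x$. For any type $A$, the map $\flip : A \times A \to A \times A$ exchanges the two components.

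\begin{definition}[Propositions and contractible types]
  A type is a \emph{proposition} if any two of its elements are equal. It is \emph{contractible} if it is an inhabited proposition. The type $\isContr(A)$ expressing this is itself a proposition.
\end{definition}

\begin{definition}[Propositional laws]
  Let $\theta(p_1,\dots,p_n)$ be a formula of propositional logic. We write $\forall\theta$ for the type asserting $\theta(P_1,\dots,P_n)$ for all propositions $P_1,\dots,P_n$ in $\U$, with disjunction read as the truncated sum. Excluded middle, $\LEM$, is the case $\theta = p \vee \neg p$.
\end{definition}

\section{Automorphisms of the universe}
\label{sec:aut}

Here we state the notions under study and recall the results of \cite{BELS} that we need. We work in $\T^+$.

\begin{definition}[Rigid universes and movable types]
  The universe $\U$ is \emph{rigid} if $\U \simeq \U$ is contractible. A type $X : \U$ is \emph{movable} if there is an element of
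  \[ \Mov(X) \defeq \sum_{f : \U \simeq \U} \neg (f X = X). \]
\end{definition}

\begin{theorem}[Booij, Escard\'o, Lumsdaine and Shulman]\label{thm:bels}
  $\LEM$ implies $\Mov(0)$ and $\Mov(1)$. Conversely, $\Mov(0)$ implies $\neg\neg\LEM$.
\end{theorem}
\begin{proof}
  Given $\LEM$, send $X$ to $\neg X$ if $X$ is a proposition, and to $X$ otherwise. This is an involution of $\U$ exchanging $0$ and $1$.

  For the converse, let $Y \defeq f\,0$ with $\neg(Y = 0)$. Then $\neg\neg Y$, and since our goal is a negation we may assume $y : Y$. For every $X$ we have $\neg\neg(X = 0) \to X = 0$. As $f$ is an equivalence, we also have $\neg\neg(X = Y) \to X = Y$. Let $P$ be a proposition with $\neg\neg P$. Then $\neg\neg(P \times Y = Y)$, so $P \times Y = Y$, and transporting $y$ proves $P$. Double negation elimination for propositions implies $\LEM$.
\end{proof}

This argument depends on a special property of the empty type, and says nothing about moving $1$. We will see that no argument of this kind can do so.

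\section{A criterion for rigidity}
\label{sec:crit}

We now work in $\T$ and show that an automorphism $f$ is the identity exactly when it can be equipped with the data (1)--(3) of Table~\ref{table:data}. Items (1) and (2) say that $f$ acts on families and on binary relations between their elements. Item (3) says that the second action respects converse relations.

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|clcl|}
  \hline
   & Name & & Type\\
  \hline
  (1) & $\varphi_X$ & : & $(X \to \U) \simeq (f X \to \U)$\\
  (2) & $\psi_{X,F}$ & : & $(Z \times Z \to \U) \simeq (W \times W \to \U)$\\
  (3) & $\mathit{sym}_{X,F,R}$ & : & $\psi_{X,F}(R \circ \flip) = \psi_{X,F}(R) \circ \flip$\\
  \hline
\end{tabular}
\caption{Here $X : \U$, $F : X \to \U$, $Z \defeq \Sigma F$, $W \defeq \Sigma(\varphi_X F)$ and $R : Z \times Z \to \U$.}
\label{table:data}
\end{table}

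The first step is the standard fact that the elements of a type correspond to its singleton families. We prove it with the three operations of \cite{OP}.

\begin{lemma}\label{lem:points}
  For every $X : \U$ we have $X \simeq \sum_{F : X \to \U} \isContr(\Sigma F)$.
\end{lemma}
\begin{proof}
  Families over $X$ correspond to maps into $X$, with the total space corresponding to the domain \cite[Lemma 4.8.2, Theorem 4.8.3]{HoTT}. Hence
  \begin{align*}
    \sum_{F : X \to \U} \isContr(\Sigma F)
      &\simeq \sum_{Z : \U}\; \sum_{p : Z \to X} \isContr(Z)\\
      &\simeq \sum_{Z : \U}\; \sum_{c : \isContr(Z)} (Z \to X) && \text{flipping $p$ and $c$}\\
      &\simeq (1 \to X) && \text{contracting $(Z,c)$ to $1$}\\
      &\simeq X && \text{removing the unit type.}
  \end{align*}
  The third step uses univalence, by which $\sum_{Z:\U}\isContr(Z)$ is contractible.
\end{proof}

\begin{lemma}\label{lem:reduce}
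  Let $f : \U \simeq \U$ be equipped with (1). Suppose that, for all $X$ and $F$, the type $\Sigma F$ is contractible iff $\Sigma(\varphi_X F)$ is. Then $f = \id$.
\end{lemma}
\begin{proof}
  Since contractibility is a proposition, $\varphi_X$ restricts to an equivalence
  \[ \sum_{F : X \to \U} \isContr(\Sigma F) \;\simeq \sum_{G : fX \to \U} \isContr(\Sigma G). \]
  By Lemma~\ref{lem:points} we obtain $X \simeq fX$ for every $X$. Univalence and function extensionality identify the function $f$ with the identity, and being an equivalence is a proposition.
\end{proof}

The second step is to read off the contractibility of a type from the families over it.

\begin{lemma}\label{lem:test}
  Let $\V = \U_j$ with $j \geq i$.
  \begin{enumerate}
  \item[(a)] Let $A : \U$ and $\tau : A \to A$. If $R \circ \tau = R$ for all $R : A \to \V$, then $a = \tau a$ for all $a : A$.
  \item[(b)] Let $W : \U$ be a proposition. If $\V \simeq (W \to \V)$, then $W$ is contractible.
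  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), take $R\,x \defeq (a = x)$. Then the types $a = \tau a$ and $a = a$ are equal, and the latter is inhabited.

  For (b), call the equivalence $e$. Given $w : W$, univalence gives $W = 1$, and so $e(W)(w) = e(1)(w)$. By function extensionality $e(W) = e(1)$, and therefore $W = 1$.
\end{proof}

\begin{theorem}\label{thm:crit}
  An automorphism $f : \U \simeq \U$ is equal to the identity iff it can be equipped with (1)--(3).
\end{theorem}
\begin{proof}
  For the identity we take $\varphi$ and $\psi$ to be identities.

  Conversely, assume (1)--(3), fix $X$ and $F$, and suppose that $Z$ is contractible. Then $R \circ \flip = R$ for every $R : Z \times Z \to \U$. By (3), and because $\psi_{X,F}$ is an equivalence, $S \circ \flip = S$ for every $S : W \times W \to \U$. Lemma~\ref{lem:test}(a) gives $(w,w') = (w',w)$ for all $w, w' : W$, so $W$ is a proposition. Consequently
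  \[ \U \simeq (Z \times Z \to \U) \simeq (W \times W \to \U) \simeq (W \to \U), \]
  and $W$ is contractible by Lemma~\ref{lem:test}(b). The same argument applied to the inverse of $\psi_{X,F}$ shows that $Z$ is contractible whenever $W$ is. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Applications in models of type theory}
\label{sec:models}

We consider three models. In the first, every automorphism in every context carries the data (1)--(3). The second has a non-trivial automorphism despite being far from classical. The third is the syntax of $\T$.

\subsection{Presheaf models}

The first two models are $\infty$-toposes of presheaves, and for them we work in ZFC with enough inaccessible cardinals. For a small category $\A$, let $\PSh(\A)$ be the $\infty$-category of presheaves of spaces on $\A$. We use the following theorem of Shulman \cite{Shu19}; see also \cite{Stenzel} for the comparison of its universes with the object classifiers of \cite[Section 6.1.6]{HTT}.

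\begin{theorem}[Shulman]\label{thm:shulman}
  $\PSh(\A)$ is presented by a model of $\T^+$ in which the type formers have their usual $\infty$-categorical meaning. The universe $\U_i$ classifies the maps whose fibres are $\kappa_i$-small, for an increasing sequence of sufficiently large inaccessible cardinals $\kappa_i$.
\end{theorem}

All objects of the presenting model category are cofibrant. So morphisms and homotopies between types in $\PSh(\A)$ are represented by terms of the model, and we pass freely between the two.

Put $\kappa = \kappa_i$, and call a space or a map \emph{small} if it, or each of its fibres, is $\kappa$-small. The universe is then the presheaf given by
\begin{equation}\label{eq:univ}
  \U(a) \;\simeq\; \text{the space of presheaves of small spaces on } \A/a. \tag{$\dagger$}
\end{equation}
A morphism $a' \to a$ acts by restriction along $\A/a' \to \A/a$.

\subsection{Example: a model in which every universe is rigid}

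Our site is a variant of the affine cube category of Bezem, Coquand and Huber \cite{BCH}. Affine variables are a known way to make parametricity available in every context \cite{BCM,CH,ACKS}, and Lemma~\ref{lem:slice} below is an instance of the mechanism used there. What we change is the shape of the interval, so that it records exactly the data of Table~\ref{table:data}.

\subsubsection{The site}

Consider the one-element poset $1$ and the posets
\[ K \defeq \{0 < 1\} \qquad\text{and}\qquad J \defeq \{a_0 < a_1 < e > b_1 > b_0\}. \]
A \emph{face} is a map that is an isomorphism onto a principal down-set of its codomain. Let $\D$ be the category of these three posets and the faces between them. It has one face $1 \to K$, two faces $K \to J$, and an involution $\tau$ of $J$ which exchanges the latter two. For each $s \in \D$, taking images gives an equivalence from $\D/s$ to the poset $s$.

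\begin{definition}[The category $\C$]
  An object of $\C$ is a finite list of copies of $K$ and $J$, regarded as the product poset. A morphism is a map of posets such that
  \begin{itemize}
  \item each output coordinate is either constant at a minimal element, or is a face applied to one input coordinate, and
  \item no input coordinate is used by two output coordinates.
  \end{itemize}
\end{definition}

Faces compose and preserve minimal elements, so this is a category. For $d \in \C$ and $s \in \D$, let $d \otimes s$ be the list $d$ with $s$ appended, where $d \otimes 1 \defeq d$. Products of maps make this a functor $\C \times \D \to \C$. The projections $d \otimes s \to d$ are morphisms of $\C$, natural in $d$ and $s$.

\begin{lemma}\label{lem:slice}
  The functor $\C/d \times \D/s \to \C/(d \otimes s)$ sending $(u,\alpha)$ to $u \otimes \alpha$ is an equivalence, natural in $d$ and $s$.
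\end{lemma}
\begin{proof}
  Naturality is the functoriality of $\otimes$, and the case $s = 1$ is trivial.

  Take $w : c \to d \otimes s$ with $s \neq 1$. If its last coordinate is constant, then $w = u \otimes \alpha$ for a face $\alpha : 1 \to s$. Otherwise its last coordinate is a face $\alpha$ applied to an input that no other coordinate uses. Moving that input to the end of the list is an isomorphism of $\C$, after which $w$ has the form $u \otimes \alpha$. So the functor is essentially surjective.

  Now let $w : c \otimes r \to c' \otimes r'$ be a morphism from $u \otimes \alpha$ to $u' \otimes \alpha'$. Since $\alpha'$ is injective, the $r'$-component of $w$ is the projection to $r$ followed by a unique map $\beta$ with $\alpha'\beta = \alpha$. This $\beta$ is a face. If $r \neq 1$ then the last coordinate of $w$ uses the last input, so the other coordinates depend only on $c$. If $r = 1$ they do so trivially. Thus $w = v \otimes \beta$ for a unique $v : c \to c'$, and $u'v = u$. So the functor is fully faithful.
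\end{proof}

\subsubsection{Lines in the universe}

For $Y \in \PSh(\C)$ and $s \in \D$, put $Y^{[s]} \defeq Y(- \otimes s)$. This defines a limit-preserving functor $Y \mapsto Y^{[\bullet]}$ from $\PSh(\C)$ to diagrams $\D^{\op} \to \PSh(\C)$, and $Y^{[1]} = Y$. The projections give a map from the constant diagram at $Y$ to $Y^{[\bullet]}$, which is the identity at $s = 1$.

The two faces $K \to J$ give a map $\U^{[J]} \to \U^{[K]} \times \U^{[K]}$. It is equivariant for the action of $\tau$ on its domain and the exchange of factors on its codomain. Let $M \to \U^{[K]}$ be its pullback along the diagonal. Then $\tau$ induces an involution of $M$ over $\U^{[K]}$.

\begin{lemma}\label{lem:lines}
  The map $\U^{[K]} \to \U^{[1]}$ is equivalent to the first projection $\sum_{X : \U}(X \to \U) \to \U$. Under this equivalence $M$ is the family
  \[ (X,F) \;\mapsto\; (\Sigma F \times \Sigma F \to \U), \]
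  and its involution is $R \mapsto R \circ \flip$.
\end{lemma}
\begin{proof}
  By \eqref{eq:univ} and Lemma~\ref{lem:slice}, $\U^{[s]}(d)$ is the space of $(\D/s)^{\op}$-diagrams of small presheaves on $\C/d$, naturally in $d$ and $s$. Writing an arbitrary $Y$ as a colimit of representables, we see that maps $Y \to \U^{[s]}$ classify $(\D/s)^{\op}$-diagrams of small objects over $Y$.

  For $s = K$ such a diagram is a map $Z \to X$, and restriction along $1 \to K$ selects $X$. Since $\U$ classifies small maps, this amounts to $X : \U$ and $F : X \to \U$ with $Z = \Sigma F$.

  For $s = J$ it is a diagram
  \[ X \leftarrow Z \leftarrow R \rightarrow Z' \rightarrow X'. \]
  The two faces $K \to J$ select the outer arrows, and $\tau$ reflects the diagram. So $M$ classifies a map $Z \to X$ together with a span $Z \leftarrow R \rightarrow Z$, and the involution exchanges the legs of the span. Such a span is a small object over $Z \times Z$, that is, a family $Z \times Z \to \U$.
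\end{proof}

\begin{theorem}\label{thm:rigid}
  In $\PSh(\C)$ every universe is rigid.
\end{theorem}
\begin{proof}
  Let $\Gamma$ interpret the context $f : \U \simeq \U$, so that $f$ is an automorphism of $\Gamma \times \U$ over $\Gamma$. Apply $(-)^{[\bullet]}$ and pull back along $\Gamma \to \Gamma^{[\bullet]}$. The result is an automorphism $f_\bullet$ of the diagram $\Gamma \times \U^{[\bullet]}$ over $\Gamma$, with $f_1 = f$.

  We read this in context $\Gamma$ using Lemma~\ref{lem:lines}. The equivalence $f_K$ lies over the equivalence $f$. Hence it has the form $(X,F) \mapsto (fX, \varphi_X F)$ with each $\varphi_X$ an equivalence \cite[Section 4.7]{HoTT}. This is (1).

  The object $M$, its map to $\U^{[K]}$ and its involution were constructed functorially from the diagram $\U^{[\bullet]}$. So $f_\bullet$ induces an automorphism of $M$ which lies over $f_K$ and commutes with the involution over $f_K$. Its action on fibres is (2), and the commutation is (3).

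  Theorem~\ref{thm:crit} now gives a term of type $f = \id$ in context $\Gamma$. Therefore $\U \simeq \U$ is contractible. The site does not depend on $i$, so this holds for all universes at once.
\end{proof}

\subsection{Example: a model in which every non-empty type is movable}

Classically, two components of the universe can be exchanged when they have the same automorphisms. Classifying spaces of complete groups are useful for this because they have none, as observed in \cite{BELS}. We perform such exchanges at one extra stage of a presheaf, attached to the terminal object of the site. The rest of the site is chosen to refute propositional laws.

\subsubsection{The site}

Regard a finite planar rooted tree as a poset with the root at the top. Let $\B$ have one object for each such tree, up to planar isomorphism. For each node of a tree $c$, the inclusion of the full subtree below that node is a \emph{face} of $c$. The morphisms of $\B$ are the faces and the constant maps whose value is a leaf. The one-node tree $1$ is terminal, and morphisms $1 \to c$ are the leaves of $c$.

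Let $\B^+$ be obtained by adding an object $*$, a second copy of the two-node tree. Apart from its identity, the only morphisms into or out of $*$ are the constant maps whose value is a leaf. We count $1 \to *$ as a face.

The \emph{degeneracies} are the identities and the maps to $1$. Every morphism factors uniquely as a degeneracy followed by a face. With the number of nodes as degree, $\B^+$ is therefore a Reedy category, and so are its slices. There is a morphism between any two objects.

\begin{lemma}\label{lem:logic}
  If $\theta$ is not a theorem of intuitionistic propositional logic, then $\neg\forall\theta$ holds in $\PSh(\B^+)$.
\end{lemma}
\begin{proof}
  Let $c \in \B$. The image of any morphism into $c$ is a principal down-set, and every principal down-set occurs. One such morphism factors through another iff its image is contained in the image of the other. So the Heyting algebra of subobjects of the representable at $c$ is the algebra of down-sets of $c$.

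  Intuitionistic logic is complete for Kripke models on finite trees \cite[Chapter 2]{CZ}. Hence $\theta$ fails for some subobjects of some representable. Every subobject is a proposition in $\U$, so the subterminal presheaf $\forall\theta$ is not terminal. As there are morphisms between any two objects, it is empty.
\end{proof}

\subsubsection{The universe}

We need two cases of the description of diagrams on a Reedy category by latching and matching objects \cite[A.2.9.14--A.2.9.16]{HTT}.

\begin{lemma}\label{lem:reedy}
  Let $t$ be an object of a Reedy category $\A$ which is neither the source of a non-identity face nor the target of a non-identity degeneracy. Suppose that there is exactly one non-identity face $a \to t$ into $t$. Then a presheaf on $\A$ is equivalently a presheaf $X$ on $\A \setminus \{t\}$ together with the following.
  \begin{enumerate}
  \item[(a)] If $t$ is the source of no non-identity degeneracy: a space over $X(a)$.
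  \item[(b)] If $t$ is the source of exactly one, and it is a retraction of $a \to t$: a factorisation $X(a) \to X(t) \to X(a)$ of the identity, that is, a family of pointed spaces over $X(a)$.
  \end{enumerate}
  These descriptions are equivalences of $\infty$-categories.
\end{lemma}

Write $\Sp$ and $\Sp_\bullet$ for the spaces of small spaces and of small pointed spaces. Write $\U$ and $\U_\B$ for the universes \eqref{eq:univ} over $\B^+$ and over $\B$. Put $N \defeq \U(1)$. By Lemma~\ref{lem:reedy}(b), applied to $* \in \B^+$, a point of $N$ is a pair
\[ X = (Y, F) \qquad\text{with}\qquad Y \in \U_\B(1), \quad F : Y(1) \to \Sp_\bullet. \]
We write $|F| : Y(1) \to \Sp$ for the underlying unpointed family.

\begin{lemma}\label{lem:extend}
  Let $g$ be an automorphism of $N$ over $\U_\B(1)$, written $g(Y,F) = (Y, F')$. Suppose given, naturally in $X = (Y,F) \in N$, an automorphism $\gamma_X$ of the space $\Sp^{Y(1)}$ and a path $\gamma_X |F| \simeq |F'|$. Then there is an automorphism $f$ of the presheaf $\U$ which is $g$ at the object $1$.
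\end{lemma}
\begin{proof}
  For $c \in \B$, the slice $\B^+/c$ consists of $\B/c$ and one further object $* \to 1 \to c$ for each leaf $p$ of $c$. Apply Lemma~\ref{lem:reedy}(b) to these objects in turn. It shows that a point of $\U(c)$ is a point $Y \in \U_\B(c)$ together with a family $Y(p) \to \Sp_\bullet$ for each leaf $p$. In other words, the restriction maps give an equivalence
  \[ \U(c) \;\simeq\; \U_\B(c) \times_{\U_\B(1)^{\B(1,c)}} N^{\B(1,c)}, \]
  which is natural in $c \in \B$. Acting by $g$ on each copy of $N$ defines an automorphism of the restriction of $\U$ to $\B$, equal to $g$ at $1$.

  The slice $\B^+/*$ consists of the constant maps, which form a copy of $\B^+$, and the identity of $*$. By Lemma~\ref{lem:reedy}(a), a point of $\U(*)$ is therefore a point $X = (Y,F)$ of $N$ together with a family $H : Y(1) \to \Sp$. Restriction along $1 \to *$ forgets $H$. Restriction along $* \to 1$ sends $X$ to $(X, |F|)$, since $|F|$ is the family of fibres of $X(*) \to X(1)$.

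  Finally apply Lemma~\ref{lem:reedy}(b) to the presheaf $\U$ itself. To extend our automorphism to $*$, we need an automorphism over $g$ of the family of pointed spaces $X \mapsto (\Sp^{Y(1)}, |F|)$. This is what $\gamma$ and the given paths provide.
\end{proof}

\subsubsection{The automorphism}

For $\alpha < \kappa$, let $G_\alpha$ be the symmetric group on a set of cardinality $\beth_\alpha$. These groups are small, and have different cardinalities. Each has trivial centre and, by the Schreier--Ulam theorem, no outer automorphisms \cite[Section 8.2]{DM}. The space $\Aut(BG)$ of self-equivalences of a classifying space has $\pi_0 = \mathrm{Out}(G)$, has $\pi_1$ equal to the centre of $G$, and has no higher homotopy. So each $\Aut(BG_\alpha)$ is contractible.

Let $n_\alpha(Z)$ be the number of components of a space $Z$ that are equivalent to $BG_\alpha$. If $n_\alpha(Z) = 0$, then
\[ \Aut(Z \sqcup BG_\alpha) \simeq \Aut(Z) \times \Aut(BG_\alpha) \simeq \Aut(Z). \]
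Hence $Z \mapsto Z \sqcup BG_\alpha$ is an equivalence from the part of $\Sp$ where $n_\alpha = 0$ to the part where $n_\alpha = 1$. Let $\sigma_\alpha$ be the involution of $\Sp$ which exchanges these two parts and fixes the rest.

Call a pointed space \emph{$\alpha$-good} if it has $n_\alpha \leq 1$ and the component of its base point is not equivalent to $BG_\alpha$. On $\alpha$-good spaces, $\sigma_\alpha$ lifts to an involution $\dot\sigma_\alpha$ which adds or deletes the component $BG_\alpha$ and keeps the base point.

\begin{theorem}\label{thm:move}
  In $\PSh(\B^+)$ every universe $\U$ has an automorphism $f$ such that
  \[ \prod_{X : \U} (f X = X) \to \neg X, \]
  and $\neg\forall\theta$ holds for every $\theta$ that is not intuitionistically provable.
\end{theorem}
\begin{proof}
  The last claim is Lemma~\ref{lem:logic}.

  Say that $\alpha$ is \emph{available} for $X = (Y,F) \in N$ if every $F(y)$ is $\alpha$-good and $n_\alpha(F(y))$ does not depend on $y$. The spaces $F(y)$ have fewer than $\kappa$ components altogether, so some $BG_\alpha$ occurs in none of them, and that $\alpha$ is available. Let $N_\alpha \subseteq N$ be the union of the components on which $Y(1)$ is non-empty and $\alpha$ is the least available ordinal.

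  On $N_\alpha$ define
  \[ g(Y,F) \defeq (Y, \dot\sigma_\alpha \circ F) \qquad\text{and}\qquad \gamma_X(H) \defeq \sigma_\alpha \circ H. \]
  Applying $\dot\sigma_\alpha$ keeps $\alpha$ available. It changes neither the component of a base point nor $n_\beta$ for $\beta \neq \alpha$, so it does not affect the availability of any other ordinal. Thus $g$ is an involution of $N_\alpha$ over $\U_\B(1)$. Since $\dot\sigma_\alpha$ lifts $\sigma_\alpha$, we have the natural paths required by Lemma~\ref{lem:extend}. Where $Y(1)$ is empty, let $g$ and $\gamma$ be identities. The lemma now yields an automorphism $f$ of $\U$.

  Let $E$ be the presheaf interpreting $\sum_{X : \U} (fX = X) \times X$. A point of $E(1)$ consists of $X = (Y,F) \in N$, a path from $gX$ to $X$, and a point of $Y(1)$. The last item shows that $X$ lies in some $N_\alpha$. But there $g$ changes the common value of $n_\alpha(F(y))$, so $gX$ and $X$ are in different components. Hence $E(1)$ is empty. Every object of $\B^+$ receives a morphism from $1$, so $E$ is empty, as required.
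\end{proof}

\subsection{Example: the syntactic model}

Let $\Ctx$ be the category of contexts of $\T$. Here a \emph{model} of $\T$ is a type-theoretic fibration category with a cumulative sequence of univalent universes, as in \cite{Shu15}. We use the gluing construction from Sections 12 and 13 of that paper in the following form. We write $\El_j$ for the generic family over $\U_j$.

\begin{theorem}[Shulman]\label{thm:glue}
  Let $\M$ be a model with universes $\V_j$. Let $G : \Ctx \to \M$ preserve the terminal object, fibrations, pullbacks of fibrations and equivalences, and take $\U_j$-small fibrations to $\V_j$-small ones. Then the pairs $(X,\; Y \to GX)$, with $Y \to GX$ a fibration, form a model. Its projection to $\Ctx$ preserves all the structure, and has a structure-preserving section.

  In this model, fibrations are in particular levelwise fibrations, and likewise for small fibrations. Equivalences and pullbacks of fibrations are levelwise. Writing $G_j(A)$ for the fibre of $G(\El_j)$ over $A : G(\U_j)$, the $j$th universe has second component
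  \[ \sum_{A : G(\U_j)} (G_j(A) \to \V_j), \]
  and the second component of its generic family has fibre $\Sigma F$ over $(A,F)$.
\end{theorem}

In particular, a closed term $f : \U_i \simeq \U_i$ gives equivalences in $\M$
\begin{equation}\label{eq:glue}
  (G_i(A) \to \V_i) \;\simeq\; \big(G_i(Gf\,A) \to \V_i\big) \qquad \text{for } A : G(\U_i). \tag{$\ddagger$}
\end{equation}
We apply this twice. The second time we use relations whose arity is a type variable, so that univalence supplies the compatibility with flips.

\begin{theorem}\label{thm:closed}
  For every closed term $f : \U \simeq \U$ of $\T$ there is a closed term of type $f = \id$.
\end{theorem}
\begin{proof}
  First take $G$ to be the identity of $\Ctx$. Then \eqref{eq:glue} gives the equivalences $\varphi_X$ of (1). Let $T : \Ctx \to \Ctx$ be the section from Theorem~\ref{thm:glue} followed by the functor $(X,\; Y \to X) \mapsto Y$. By that theorem $T$ again satisfies the hypotheses on $G$. We have
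  \[ T\U = \sum_{X : \U}(X \to \U), \qquad T_i(X,F) = \Sigma F, \qquad Tf\,(X,F) = (fX, \varphi_X F). \]

  Next let $\M$ be the model of contexts extending $B : \U$, with universes $\V_j \defeq \U_{i+j}$, and put $G Y \defeq (B \to TY)$. Exponentiation by $B$ preserves the terminal object, fibrations and their pullbacks. It preserves equivalences by function extensionality, and it takes $\U_j$-small fibrations to $\V_j$-small ones because $B : \U_i$.

  An element of $G\U$ is a family $(X_b, F_b)_{b : B}$. Its image under $G_i$ is $\prod_{b} \Sigma F_b$, and $Gf$ acts on it pointwise by $Tf$. Apply \eqref{eq:glue} to the constant family at $(X,F)$. With $Z$ and $W$ as in Table~\ref{table:data}, and $\V \defeq \V_i$, we obtain a term
  \[ \prod_{B : \U} \big((B \to Z) \to \V\big) \simeq \big((B \to W) \to \V\big) \]
  in the context $X, F$.

  Now reason inside $\T$, and suppose that $Z$ is contractible. Then we have equivalences $\chi_B : \V \simeq ((B \to W) \to \V)$ for all $B : \U$. By path induction, for $p : B = B'$, $v : \V$ and $h : B' \to W$,
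  \[ \chi_{B'}(v)(h) = \chi_B(v)(h \circ \mathit{coerce}(p)). \]
  Take $B$ and $B'$ to be $W \times W$, and let $p$ be the path that univalence assigns to $\flip$. Since $\chi_B$ is an equivalence, every $R : (B \to W) \to \V$ satisfies $R(h) = R(h \circ \flip)$ for all $h$. By Lemma~\ref{lem:test}(a), $h = h \circ \flip$ for all $h : W \times W \to W$. Taking $h$ to be the first projection shows that $W$ is a proposition. Then $\chi_1$ and Lemma~\ref{lem:test}(b) show that $W$ is contractible.

  The argument is symmetric in $Z$ and $W$, so Lemma~\ref{lem:reduce} gives $f = \id$.
\end{proof}

\section{An application to two open problems in type theory}
\label{sec:open}

We return to the problems of \cite{BELS}. The first has a positive answer in both of the usual senses of parametricity. For closed terms of $\T$ this is Theorem~\ref{thm:closed}. For automorphisms in arbitrary contexts, Theorem~\ref{thm:crit} isolates an instance of parametricity that implies rigidity, and Theorem~\ref{thm:rigid} shows it to be consistent.

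The answer to the second problem depends on which consequences of excluded middle are counted.

\begin{theorem}\label{thm:answer}
  The following hold for $\T^+$.
  \begin{enumerate}
  \item[(a)] The rigidity of $\U$ is neither provable nor refutable.
  \item[(b)] For every $X$, the type $\Mov(X)$ implies $\neg\isContr(\U \simeq \U)$, which is an unprovable consequence of $\LEM$. In particular, there is no closed $X$ for which $\neg\neg\Mov(X)$ is provable.
  \item[(c)] If $\neg X$, then $\Mov(X)$ implies $\neg\neg\LEM$.
  \item[(d)] Let $X$ be a closed type for which $\neg\neg X$ is provable, such as $X = 1$. For a propositional formula $\theta$, the implication $\Mov(X) \to \neg\neg\forall\theta$ is provable iff $\theta$ is a theorem of intuitionistic logic.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:rigid} gives a model where $\U$ is rigid. Theorem~\ref{thm:move} gives one where $\Mov(1)$ holds, so that $\U$ is not rigid. This proves (a).

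  For (b), an automorphism that moves a type is not the identity. The type $\neg\isContr(\U \simeq \U)$ follows from $\LEM$ by Theorem~\ref{thm:bels}, and is unprovable by (a).

  Part (c) is Theorem~\ref{thm:bels}, since $\neg X$ gives $X = 0$.

  For (d), an intuitionistic theorem is provable outright. For any other $\theta$, the model of Theorem~\ref{thm:move} satisfies both $\Mov(X)$ and $\neg\forall\theta$.
\end{proof}

So moving any type whatever is an unprovable principle. But it is only the empty type whose movability is tied to classical propositional logic. Moving the unit type does not imply excluded middle, weak excluded middle, or the double negation of either.

Some related questions are not decided by these arguments. Part (d) concerns propositional laws only. Arithmetical principles such as the limited principle of omniscience hold in both of our presheaf models, and we do not know whether they follow from $\Mov(1)$. Theorem~\ref{thm:closed} is proved for $\T$, and extends to further type formers only in so far as Theorem~\ref{thm:glue} does. Finally, we do not know whether rigidity already follows from the more familiar parametricity principle that $\prod_{X : \U} X \to X$ is contractible.

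\end{document}
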